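\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Gaussian efficiency on a fixed grid \\ and short permutation-invariant quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many equispaced nodes are needed to carry $K$ orthonormal vectors with
$$ \sum_{m=0}^{M-1} P(m)\, c_a(m) c_b(m) = \delta_{ab}\, \lambda(P) \qquad \mbox{whenever}~\deg P < d.$$
We prove that $M = (1/2+o(1))(K+1)d$ nodes suffice as $d \rightarrow \infty$, uniformly in $K$, while $Kd/2$ are necessary. This yields $K$-dimensional permutation-invariant codes of distance $d$ on $(1/2+o(1))(K+1)d^2$ qubits; the previous bound was $(K-1)d^2$. As $K,d \rightarrow \infty$, the new length agrees with the parameter count and is optimal among codes whose Hamming weights are at least $d$ apart.
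\end{abstract}

\maketitle

\section{Introduction}
\subsection{Permutation-invariant codes.} A subspace of $(\mathbb{C}^2)^{\otimes N}$ with orthonormal basis $\psi_1, \dots, \psi_K$ is a quantum code of distance at least $d$ if it satisfies the Knill--Laflamme conditions \cite{kl}
$$ \left\langle \psi_a, E \psi_b \right\rangle = \delta_{ab}\, \gamma(E)$$
for every operator $E$ acting on fewer than $d$ qubits, with $\gamma(E)$ independent of $a$ and $b$. The code is permutation-invariant if it lies in the span of the Dicke states $D_0, \dots, D_N$, where $D_u$ is the normalized sum of all bit strings of Hamming weight $u$. Such codes go back to Ruskai \cite{ruskai} and Pollatsek \& Ruskai \cite{pr}, and they correct deletions as well as ordinary errors (see \cite{aab}). The basic problem is to find the least possible length $N(K,d)$.

Ouyang \cite{ouyang1, ouyang2} proved $N(K,d) \leq (K-1)d^2$. For $K=2$ and odd $d$, Aydin, Alekseyev \& Barg \cite{aab} lowered this to $d^2-d+1$, which does not change the leading constant. In the other direction, Barg \cite{barg} recently proved $N(K,d) \geq (1/4 - o(1))Kd^2$; we also refer to Zhang \& Chen \cite{zhang}. A parameter count points to a value in between. There are $(K^2-1)(d^2-1)$ real conditions on a Grassmannian of real dimension $2K(N+1-K)$, so one expects codes to exist once
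$$ N \sim \frac{K^2-1}{2K}\, d^2.$$
For $K=2$ this is $3d^2/4$, in agreement with the numerical results and the conjecture of Bond, Min\'a\v{r}, Ozols, Safavi-Naini \& Visnevskyi \cite{bond}. For large $K$ it is half of Ouyang's length. Can that length be reached?

Behind this lies a question about quadrature. We call a code \emph{spaced} if any two Hamming weights occurring in it differ by at least $d$; Ouyang's codes are of this kind. If only multiples of $d$ occur, the Knill--Laflamme conditions turn into
\begin{equation}\label{eq:main}
\sum_{m=0}^{M-1} P(m)\, \overline{c_a(m)}\, c_b(m) = \delta_{ab}\, \lambda(P) \qquad \mbox{for all polynomials with}~\deg P < d,
\end{equation}
where $c_1, \dots, c_K$ are orthonormal and $\lambda$ is a linear functional that we are free to choose. The same system underlies the binomial codes for an oscillator \cite{michael}. The usual way to solve it is to take $K$ positive quadrature rules for $\lambda$ with disjoint sets of nodes. Tverberg's theorem provides these when $M = (K-1)d+1$, an idea due to Knill, Laflamme \& Viola \cite{klv} that was developed for permutation-invariant codes by Aydin, Albert \& Barg \cite{convex}. If the nodes could be moved, rules of Gauss type with about $d/2$ nodes each would do \cite{karlin}. Here, however, the nodes are integers and only the weights can be adjusted.

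\subsection{Main results.} We show that the efficiency of Gaussian quadrature is nonetheless available on the grid. The vectors have to be allowed to overlap, and the price is a single additional rule.

\begin{theorem}\label{thm:1} There are absolute constants $C$ and $d_0$ such that, for all $d \geq d_0$ and $K \geq 2$, the system \eqref{eq:main} has an orthonormal solution $c_1, \dots, c_K \in \mathbb{R}^M$ with
$$ M \leq (K+1)\left( \frac{d}{2} + C d^{1/3} (\log d)^{2/3} \right).$$
Conversely, for $K \geq 2$, an orthonormal solution, real or complex, on any finite set of real nodes requires at least $K \lceil d/2 \rceil$ nodes.
\end{theorem}

The lower bound is the usual dimension argument; the content of the theorem is that it is almost attained. For $d=2t+1$, the system \eqref{eq:main} says that a spin with $M$ levels contains a $K$-dimensional code correcting the dephasing errors $1, J_z, \dots, J_z^t$. The least such $M$ is therefore $(1+o(1))Kt$ as $K,t \rightarrow \infty$: the quantum Hamming bound is asymptotically sharp for dephasing, and Tverberg's theorem loses a factor of 2. Our main application is the following.

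\begin{theorem}\label{thm:2} For all $d \geq d_0$ and $K \geq 2$ there is a spaced permutation-invariant code of dimension $K$ and distance at least $d$ which shows that
$$ N(K,d) \leq \frac{K+1}{2}\, d^2 \left( 1 + 2C \left( \frac{\log d}{d} \right)^{2/3} \right).$$
Every spaced code with these parameters has length at least $d\left(K\lceil d/2 \rceil - 1\right)$. In particular, the least length of a spaced code is $(1/2+o(1))Kd^2$ as $K, d \rightarrow \infty$.
\end{theorem}

This improves the leading constant for every $K \geq 4$, and it meets the parameter count up to the factor $K/(K-1)$. No relation between $K$ and $d$ is required. The construction is effective: the coefficients are obtained by iterating an explicit contraction.\\

We should also say what is not proved. For codes that are not spaced, the gap between the upper bound and Barg's lower bound shrinks from a factor of 4 to a factor of 2 when $K$ is large, but it is not closed. Nothing is gained for $K=2$ or $K=3$, and the conjecture in \cite{bond} is not addressed.

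\section{Proof of Theorem 1}
The argument has two parts. We first use a weight for which \emph{every} translate of $\mathbb{Z}$ is an exact quadrature rule for the same functional. These rules have infinitely many nodes, but they can be cut down to about $d/2$ nodes at the cost of a very small error. That error cannot be removed by reweighting, since a single rule has only about $d/2$ weights and has to satisfy $d$ equations. The second part gets around this. We take $q$ of the rules and only ask for exactness on the hyperplane $\xi_1 + \dots + \xi_q = 0$, where
$$ \xi_r^2 = - \sum_{s \neq r} \xi_r \xi_s.$$
Every error then belongs to a \emph{pair} of rules, and two rules together have enough nodes to interpolate.

For an integer $n \geq 2$, we consider the entire function
$$ S(y) = \frac{\sin \pi y}{\pi (y-1)(y-2) \cdots (y-n)}$$
and the functional
$$ \lambda_0(P) = \sum_{k=1}^{n} S(k)^2 P(k), \qquad \mbox{which satisfies} \quad \lambda_0(1) > 0.$$
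The first lemma is a classical instance of Poisson summation.

\begin{lemma}\label{lem:1} If $\deg P \leq 2n-2$ and $0 < \alpha < 1$, then
$$ \sum_{y \in \alpha + \mathbb{Z}} S(y)^2 P(y) = \lambda_0(P).$$
\end{lemma}
\begin{proof} We expand into partial fractions,
$$ \frac{P(y)}{(y-1)^2 \cdots (y-n)^2} = \sum_{k=1}^{n} \frac{S(k)^2 P(k)}{(y-k)^2} + \sum_{k=1}^{n} \frac{b_k}{y-k}.$$
The left-hand side is $\mathcal{O}(y^{-2})$, so $\sum_k b_k = 0$. The last sum thus equals $\sum_k b_k ( (y-k)^{-1} - y^{-1})$, which telescopes to $0$ when summed over $\alpha + \mathbb{Z}$. The claim now follows from $\sum_{y \in \alpha + \mathbb{Z}} (y-k)^{-2} = \pi^2/\sin^2 \pi \alpha$.
\end{proof}

For $0<\alpha<1$, let
$$ X_\alpha = \left\{ j + \alpha: 1 \leq j \leq n-1 \right\} \subset (1,n) \qquad \mbox{and} \qquad p_\alpha(y) = \prod_{x \in X_\alpha} (y-x).$$
The second lemma is a finite version of sampling on two interlaced grids, which for band-limited functions goes back to Kohlenberg \cite{kohlenberg}. Crude constants will be enough.

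\begin{lemma}\label{lem:2} Let $\alpha, \beta \in (0,1)$ satisfy $\dist(\alpha - \beta, \mathbb{Z}) \geq 1/q$. There are real functions $L_x$, indexed by $x \in X_\alpha \cup X_\beta$, such that $|L_x| \leq 64 n^4 q$ on $\mathbb{R}$ and
$$ g(y) = \sum_{x \in X_\alpha \cup X_\beta} g(x) L_x(y) \qquad \mbox{whenever}~g = S^2 Q~\mbox{with}~\deg Q \leq 2n-3.$$
\end{lemma}
\begin{proof} Lagrange interpolation of $Q$ in the $2n-2$ nodes gives the identity with
$$ L_x(y) = \frac{S(y)^2\, p_\alpha(y) p_\beta(y)}{(y-x)\, S(x)^2\, (p_\alpha p_\beta)'(x)}.$$
We begin with the numerator and claim that, for all $y \in \mathbb{R}$ and $x \in X_\alpha$,
\begin{equation}\label{eq:upper}
\left| S(y) p_\alpha(y) \right| \leq 2 \qquad \mbox{and} \qquad \left| \frac{S(y) p_\alpha(y)}{y-x} \right| \leq 2.
\end{equation}
By continuity we may assume $y \notin \mathbb{Z}$. Suppose that $i < y < i+1$ with $1 \leq i \leq n-1$. The factor $|y-j-\alpha|$ of $p_\alpha$ is at most $|y-j|$ if $j<i$, at most $1$ if $j=i$, and at most $|y-j-1|$ if $j>i$. After cancelling these bounds against the denominator of $S$, we are left with
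$$ \frac{|\sin \pi y|}{\pi (y-i)(i+1-y)} \leq \frac{4}{\pi}.$$
Each of the bounds we used is at least 1, so the estimate persists when one factor of $p_\alpha$ is deleted. If $y>n$, we use $|y-j-\alpha| \leq |y-j|$ for all $j$ and are left with $|\sin \pi y|/(\pi |y-n|) \leq 1$. The case $y<1$ is symmetric. This proves \eqref{eq:upper}.

As for the denominator, we claim that for $1<y<n$
\begin{equation}\label{eq:lower}
\left| S(y) p_\alpha(y) \right| \geq \frac{\rho}{4n^2}, \qquad \mbox{where} \quad \rho = \dist(y, \alpha + \mathbb{Z}).
\end{equation}
Let again $i<y<i+1$. This time we use $|y-j-\alpha| \geq |y-j-1|$ for $j \leq i-2$ and $|y-j-\alpha| \geq |y-j|$ for $j \geq i+2$. At most three factors of $p_\alpha$ remain. All of them are at least $\rho$ and at most one is smaller than $1/2$, so their product is at least $\rho/4$. What remains of the denominator of $S$ is $\pi (y-i)(i+1-y) \leq |\sin \pi y|$, and possibly the factors $|y-1|$ and $|y-n|$, each at most $n$. This proves \eqref{eq:lower}.

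For $x \in X_\alpha$, letting $y \rightarrow x$ in \eqref{eq:lower} gives $|S(x) p_\alpha'(x)| \geq 1/(4n^2)$, while \eqref{eq:lower} for $\beta$ gives $|S(x) p_\beta(x)| \geq 1/(4n^2q)$. Together with \eqref{eq:upper}, we obtain $|L_x| \leq 64 n^4 q$. The case $x \in X_\beta$ is the same.
\end{proof}

\begin{proof}[Proof of the upper bound] We set
$$ w = \left\lceil 9 d^{1/3} (\log d)^{2/3} \right\rceil \qquad \mbox{and} \qquad n = \left\lceil \frac{d+w+2}{2} \right\rceil.$$
Then $d-1+w \leq 2n-3$. For $d$ sufficiently large, we also have $8 \leq w \leq n \leq d$ and
$$ (w-2) \sqrt{w/n} \geq 20 \log n.$$
Throughout, $P$ is a polynomial of degree less than $d$ and $f = S^2 P$.\\

\textit{Step 1: Truncation.} We split $\alpha + \mathbb{Z}$ into the nodes we keep and those we discard,
$$ Y_\alpha = (\alpha + \mathbb{Z}) \cap (1-w, n+w) \qquad \mbox{and} \qquad Z_\alpha = (\alpha + \mathbb{Z}) \setminus Y_\alpha.$$
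Note that $X_\alpha \subset Y_\alpha$ and $|Y_\alpha| = n+2w-1$. By Lemma \ref{lem:1},
\begin{equation}\label{eq:trunc}
\sum_{y \in Y_\alpha} f(y) = \lambda_0(P) - \tau_\alpha(f), \qquad \mbox{where} \quad \tau_\alpha(f) = \sum_{y \in Z_\alpha} f(y).
\end{equation}
The $w$ spare degrees are spent on a multiplier that makes the tail small, as is common for truncated cardinal series \cite{helms}. Let $T_w$ be the Chebyshev polynomial of degree $w$ and let
$$ T(y) = T_w(u), \qquad u = \frac{2y-n-1}{n-1}.$$
Then $|T| \leq 1$ on $[1,n]$. For $y \in Z_\alpha$ we have $|u| \geq 1 + 2w/n$. Since $1+2v \geq e^v$ for $0 \leq v \leq 1$,
$$ |T(y)| \geq \frac12 \left( |u| + \sqrt{u^2-1} \right)^{w} \geq \frac{u^2}{2} \left( 1 + 2\sqrt{w/n} \right)^{w-2} \geq \frac{u^2}{2}\, n^{20}.$$
Comparison with an integral shows $\sum_{y \in Z_\alpha} u^{-2} \leq n$, and therefore
\begin{equation}\label{eq:eta}
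\sum_{y \in Z_\alpha} \frac{1}{|T(y)|} \leq \eta := 2 n^{-19}.
\end{equation}

\textit{Step 2: From $q$ approximate rules to $q-1$ exact vectors.} Let $2 \leq q \leq n+1$ and let $\alpha_1, \dots, \alpha_q \in (0,1)$ have mutual distances at least $1/q$ modulo 1. We abbreviate $X_r = X_{\alpha_r}$, and similarly $Y_r$, $Z_r$ and $\tau_r$. Let $X = \bigcup_r X_r$ and $Y = \bigcup_r Y_r$. To each node $y \in Y_r$ we attach the linear form
$$ \ell_y(\xi) = \xi_r + \left\langle z_y, \xi \right\rangle \qquad \mbox{on} \quad H = \left\{ \xi \in \mathbb{R}^q: \xi_1 + \dots + \xi_q = 0 \right\}.$$
Here $z_y \in \mathbb{R}^q$ satisfies $z_y(r) = 0$, and $z_y = 0$ unless $y \in X$. The unknowns are thus the numbers $z_x(s)$ with $x \in X_r$ and $s \neq r$. We will choose them, independently of $P$, so that
\begin{equation}\label{eq:goal}
\sum_{y \in Y} f(y)\, \ell_y(\xi)^2 = \lambda_0(P)\, |\xi|^2 \qquad \mbox{for all}~\xi \in H.
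\end{equation}
On $H$ we have the two identities
$$ \sum_{r} \tau_r \xi_r^2 = - \sum_{r<s} (\tau_r + \tau_s)\, \xi_r \xi_s \qquad \mbox{and} \qquad \left\langle z, \xi \right\rangle^2 = - \sum_{r<s} \left( z(r) - z(s) \right)^2 \xi_r \xi_s.$$
Expanding the square and using \eqref{eq:trunc}, we see that the difference between the two sides of \eqref{eq:goal} is $\sum_{r<s} A_{rs}\, \xi_r \xi_s$, where
\begin{align*}
A_{rs} &= 2\sum_{x \in X_r} f(x) z_x(s) + 2\sum_{x \in X_s} f(x) z_x(r) \\
&\quad + \tau_r(f) + \tau_s(f) - \sum_{y \in X} f(y) \left( z_y(r) - z_y(s) \right)^2.
\end{align*}
It suffices to make every $A_{rs}$ vanish. Each unknown appears in the linear part of exactly one of these expressions.

Let $L_x^{rs} = L_x^{sr}$ be the functions from Lemma \ref{lem:2} for the pair $\alpha_r, \alpha_s$. They are bounded by $\Lambda = 64n^4q$. Since $\deg (PT) \leq 2n-3$, the lemma applies to both $f$ and $fT$, and it gives
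$$ f(y) = \sum_{x \in X_r \cup X_s} f(x) L_x^{rs}(y) \quad \mbox{for}~y \in X$$
as well as
$$ \tau_r(f) + \tau_s(f) = \sum_{x \in X_r \cup X_s} f(x)\, T(x) \sum_{y \in Z_r \cup Z_s} \frac{L_x^{rs}(y)}{T(y)}.$$
The series converge absolutely by \eqref{eq:eta}. We substitute both formulas into $A_{rs}$ and collect the coefficient of each $f(x)$. All the $A_{rs}$ then vanish, for every $P$, as soon as $z = \Psi(z)$, where for $x \in X_r$ and $s \neq r$
$$ \Psi(z)_x(s) = - \frac{T(x)}{2} \sum_{y \in Z_r \cup Z_s} \frac{L_x^{rs}(y)}{T(y)} + \frac12 \sum_{y \in X} L_x^{rs}(y) \left( z_y(r) - z_y(s) \right)^2.$$
We consider this map on the cube $\|z\|_\infty \leq \theta := (8 \Lambda q n)^{-1}$. Since $|T(x)| \leq 1$ and $|X| \leq qn$, any $z, z'$ in the cube satisfy
$$ \| \Psi(z) \|_\infty \leq \Lambda \eta + 2 \Lambda q n \theta^2 = \Lambda \eta + \frac{\theta}{4}$$
and
$$ \| \Psi(z) - \Psi(z') \|_\infty \leq 4 \Lambda q n \theta\, \|z - z'\|_\infty = \frac12 \|z-z'\|_\infty.$$
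Moreover, $q \leq 2n$ and $n \geq 8$ imply $16 \Lambda^2 q n \eta \leq 2^{20} n^{-7} \leq 1$, which is to say $\Lambda \eta \leq \theta/2$. Thus $\Psi$ is a contraction of the cube into itself. It has a fixed point, and \eqref{eq:goal} follows.

Now let $\xi^1, \dots, \xi^{q-1}$ be an orthonormal basis of $H$ and define
$$ c_a(y) = \frac{S(y)\, \ell_y(\xi^a)}{\sqrt{\lambda_0(1)}} \qquad \mbox{for}~y \in Y.$$
Polarizing \eqref{eq:goal}, we arrive at
\begin{equation}\label{eq:block}
\sum_{y \in Y} P(y)\, c_a(y) c_b(y) = \delta_{ab}\, \frac{\lambda_0(P)}{\lambda_0(1)}.
\end{equation}
The choice $P=1$ shows that these $q-1$ vectors are orthonormal.\\

\textit{Step 3: Filling the grid.} The right-hand side of \eqref{eq:block} does not depend on the offsets $\alpha_r$, so solutions with disjoint sets of offsets can be combined. Let
$$ B = \left\lceil \frac{K}{n} \right\rceil, \qquad q = \left\lceil \frac{K}{B} \right\rceil + 1, \qquad G = Bq,$$
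so that $2 \leq q \leq n+1$. We sort the offsets $(i+1/2)/G$, $0 \leq i < G$, into $B$ groups according to the residue of $i$ modulo $B$. Each group consists of $q$ offsets that are equally spaced modulo 1, and Step 2 applies to it. Vectors from different groups have disjoint supports. We therefore obtain $B(q-1) \geq K$ vectors satisfying \eqref{eq:block}, and we keep $K$ of them.

The nodes of all groups together form an arithmetic progression with step $1/G$ and
$$ M = G(n+2w-1)$$
terms. An affine change of variables maps it to $\{0, \dots, M-1\}$ and preserves degrees, which gives \eqref{eq:main}. If $K \leq n$, then $G = K+1$. Otherwise $B \leq 2K/n$ and $G \leq K+2B \leq (1+4/n)K$. In either case,
$$ M \leq (K+1)\left(1 + \frac{4}{n}\right)(n+2w-1) = (K+1) \left( \frac{d}{2} + \mathcal{O}(w) \right).$$
\end{proof}

\begin{proof}[Proof of the lower bound] Let $h = \lceil d/2 \rceil$, so that $2h-2<d$. We claim that the form $(p_1,p_2) \mapsto \lambda(\overline{p_1}\, p_2)$ is positive definite on polynomials of degree less than $h$. It is semidefinite by \eqref{eq:main}. If $\lambda(|p|^2) = 0$ for some $p \neq 0$, then all the $c_a$ are supported on the zeros of $p$, of which there are fewer than $h$. Choose a node $y_0$ with $c_1(y_0) \neq 0$, and a polynomial $P$ of degree less than $h$ that equals 1 at $y_0$ and vanishes at the other zeros of $p$. Then \eqref{eq:main} says that a $K \times K$ matrix of rank one is a multiple of the identity, which is impossible for $K \geq 2$.

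We can thus pick $h$ polynomials $p_j$ of degree less than $h$ that are orthonormal for this form. By \eqref{eq:main}, the $Kh$ vectors $p_j c_a$ are orthonormal, and so there are at least $Kh$ nodes.
\end{proof}

The factor $K+1$ is natural for this proof. The functional $\lambda$ was fixed in advance and the vectors are real, so \eqref{eq:main} consists of $dK(K+1)/2$ equations in $KM$ unknowns. These two numbers agree when $M = (K+1)d/2$.

\section{Proof of Theorem 2}
The passage from \eqref{eq:main} to a code is the standard one \cite{ouyang1, ouyang2}; we include the short computation.

\begin{proof} Let $c_1, \dots, c_K \in \mathbb{R}^M$ be as in Theorem \ref{thm:1}, let $N = d(M-1)$ and define the orthonormal states
$$ \psi_a = \sum_{m=0}^{M-1} c_a(m) D_{dm}.$$
Let $E$ act on $s<d$ qubits and have matrix entries $E_{\sigma \sigma'}$, where $\sigma, \sigma' \in \{0,1\}^s$. It changes the Hamming weight by at most $s$, and therefore
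$$ \left\langle D_{dm}, E D_{dm'} \right\rangle = 0 \qquad \mbox{for}~m \neq m'.$$
On the diagonal,
$$ \left\langle D_u, E D_u \right\rangle = \sum_{i=0}^{s} \; \sum_{|\sigma| = |\sigma'| = i} E_{\sigma \sigma'} \binom{N-s}{u-i} \binom{N}{u}^{-1}.$$
Writing $(v)_i = v(v-1) \cdots (v-i+1)$, we have for $0 \leq u \leq N$
$$ \binom{N-s}{u-i} \binom{N}{u}^{-1} = \frac{(u)_i\, (N-u)_{s-i}}{(N)_s}.$$
This is a polynomial of degree $s$ in $u$. Hence $\left\langle D_{dm}, E D_{dm} \right\rangle = P_E(m)$ for a polynomial $P_E$ of degree less than $d$, and
$$ \left\langle \psi_a, E \psi_b \right\rangle = \sum_{m=0}^{M-1} P_E(m)\, c_a(m) c_b(m) = \delta_{ab}\, \lambda(P_E).$$
The code has distance at least $d$, it is spaced, and the bound on its length follows from $N \leq dM$.

Conversely, consider any permutation-invariant code of dimension $K \geq 2$ and distance at least $d$. The Hamming weight operator $W$, given by $W D_u = u D_u$, is a sum of one-qubit operators. If $\deg P<d$, then $P(W)$ is a linear combination of operators acting on fewer than $d$ qubits. The coefficients of an orthonormal basis of the code thus solve \eqref{eq:main}, with the weights that occur in the code as nodes. By Theorem \ref{thm:1}, there are at least $K \lceil d/2 \rceil$ such weights. If the code is spaced, this forces
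$$ N \geq d \left( K \lceil d/2 \rceil - 1 \right).$$
\end{proof}

There are two directions in which one might hope to go further. The first is the additional rule, which is irrelevant for large $K$ but cancels the gain for $K \leq 3$. We did not use the freedom to vary $\lambda$ or to take complex coefficients, and either might recover part of the loss. The second is the spacing. By Theorem \ref{thm:2}, a code of length substantially below $Kd^2/2$ has to contain two weights that are less than $d$ apart, and this brings in the off-diagonal matrix elements of the errors. For large $K$ such a code would also have to satisfy more equations than it has parameters. We do not know whether one exists.

\begin{thebibliography}{99}

\bibitem{convex} A. Aydin, V. V. Albert and A. Barg, Quantum error correction beyond $SU(2)$: spin, bosonic, and permutation-invariant codes from convex geometry, arXiv:2509.20545.

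\bibitem{aab} A. Aydin, M. A. Alekseyev and A. Barg, A family of permutationally invariant quantum codes, Quantum 8 (2024), 1321.

\bibitem{barg} A. Barg, On the minimum length of permutation-invariant codes, arXiv:2612.37222.

\bibitem{bond} L. J. Bond, J. Min\'a\v{r}, M. Ozols, A. Safavi-Naini and V. Visnevskyi, Permutation-invariant codes: a numerical study and qudit constructions, arXiv:2603.10981.

\bibitem{helms} H. D. Helms and J. B. Thomas, Truncation error of sampling-theorem expansions, Proc. IRE 50 (1962), 179--184.

\bibitem{karlin} S. Karlin and W. J. Studden, Tchebycheff Systems: With Applications in Analysis and Statistics, Interscience, New York, 1966.

\bibitem{kl} E. Knill and R. Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A 55 (1997), 900--911.

\bibitem{klv} E. Knill, R. Laflamme and L. Viola, Theory of quantum error correction for general noise, Phys. Rev. Lett. 84 (2000), 2525--2528.

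\bibitem{kohlenberg} A. Kohlenberg, Exact interpolation of band-limited functions, J. Appl. Phys. 24 (1953), 1432--1436.

\bibitem{michael} M. H. Michael, M. Silveri, R. T. Brierley, V. V. Albert, J. Salmilehto, L. Jiang and S. M. Girvin, New class of quantum error-correcting codes for a bosonic mode, Phys. Rev. X 6 (2016), 031006.

\bibitem{ouyang1} Y. Ouyang, Permutation-invariant quantum codes, Phys. Rev. A 90 (2014), 062317.

\bibitem{ouyang2} Y. Ouyang, Permutation-invariant qudit codes from polynomials, Linear Algebra Appl. 532 (2017), 43--59.

\bibitem{pr} H. Pollatsek and M. B. Ruskai, Permutationally invariant codes for quantum error correction, Linear Algebra Appl. 392 (2004), 255--288.

\bibitem{ruskai} M. B. Ruskai, Pauli exchange errors in quantum computation, Phys. Rev. Lett. 85 (2000), 194--197.

\bibitem{zhang} Y.-X. Zhang and J.-L. Chen, Optimal lengths of permutation-invariant quantum codes, arXiv:2612.00683.

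\end{thebibliography}

\end{document}
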